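\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Bl{\mathcal{F}\mathrm{lk}}
\def\Sei{\mathcal{S}\mathrm{ei}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\begin{document}
\begin{center}
{\Large Witt groups of Seifert and Blanchfield-Duval forms.\\
An elementary proof of the isomorphism\\[2ex]}
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Sheiham proved that, over a semi-simple Artinian ring, the covering
construction maps the Witt group of $\mu$-component Seifert forms
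isomorphically onto the Witt group of Blanchfield-Duval forms. We give a
short proof from the definitions, by writing down the inverse: a
Blanchfield-Duval form is sent to the shortest Seifert form which it covers.

The proof uses no localization of rings or categories, no power series and
no devissage. It also recovers the completeness and the equivalence of
Sheiham's two systems of cobordism invariants, without the theory of free
ideal rings.
\end{abstract}

\section{Introduction}
The purpose of this paper is to simplify the proof of the Witt group
isomorphism in Sheiham~\cite[Theorem 1.3]{She04}. We keep his definitions
and sign conventions, recalling each where it is needed.

\subsection{Background}
Let $F_\mu$ be the free group on $z_1,\dots,z_\mu$. A link of $\mu$ spheres
$S^{2q-1}$ in $S^{2q+1}$ whose components have disjoint Seifert surfaces
gives rise to two kinds of hermitian form. The middle homology of the
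surfaces carries a Seifert form, which lies in a category $\Sei(\Z)$. The
middle homology of the associated $F_\mu$-cover of the complement carries a
Blanchfield-Duval form, which lies in a category $\Bl(\Z)$. For $q\geq3$
either kind of form computes the cobordism group of $F_\mu$-links:
\begin{equation}\label{geometry}
W^{(-1)^q}(\Sei(\Z))\cong C_{2q-1}(F_\mu)\cong W^{(-1)^{q+1}}(\Bl(\Z)).
\end{equation}
See Ko~\cite{Ko87} and Mio~\cite{Mio87} for the first isomorphism and
Duval~\cite{Duv86} for the second. After passing to rational coefficients,
Sheiham defined complete numerical invariants on the left in~\cite{She03} and
on the right in~\cite{She04}. He compared them using a duality-preserving
functor $B:\Sei(A)\to\Bl(A)$, the covering construction.

\subsection{Overview}
Throughout, $A$ is a semi-simple Artinian ring with involution, $\mu\geq1$
and $\zeta=\pm1$. We do not assume that $2$ is invertible.

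\begin{theorem}[{\cite[Theorem 1.3]{She04}}]\label{main}
The covering construction induces an isomorphism
\[
B:W^\zeta(\Sei(A))\to W^{-\zeta}(\Bl(A)).
\]
\end{theorem}

The proof in~\cite{She04} presents $\Bl(A)$ as a \emph{quotient} of
$\Sei(A)$. Both categories are enlarged to admit infinitely generated
modules, and an adjunction identifies $B$ with the passage to a Serre
quotient. Duality is transported to that quotient, the kernel of $B$ is
analyzed, and hermitian devissage is applied to three categories. Along the
way one needs the Magnus-Fox embedding of $A[F_\mu]$ in a power series ring
and an iterated linearization of matrices.

We work with a \emph{subcategory} instead. A Seifert module comes with an
endomorphism $s$. Call the module \emph{reduced} if it has no non-zero
submodule or quotient on which $s=0$ or $s=1$.

\begin{theorem}\label{equivalence}
The functor $B$ is an equivalence from the full subcategory of reduced
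modules in $\Sei(A)$ to $\Bl(A)$. It induces a bijection from the isometry
classes of non-singular $\zeta$-hermitian forms on reduced modules to those
of non-singular $(-\zeta)$-hermitian forms in $\Bl(A)$.
\end{theorem}

Theorem~\ref{main} then follows from one observation: if $N$ is a maximal
isotropic submodule of a Seifert form, then $N^\perp/N$ is reduced. The other
two theorems announced in the introduction of~\cite{Sheiham04} are also quick
consequences. We state them precisely in Theorem~\ref{precise}.

\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{She04}}]\label{vague}
The invariants of~\cite{She04} detect every non-zero element of
$W^\pm(\Bl(\Q))$, and they correspond under $B$ to those of~\cite{She03}.
\end{theorem}

The closest earlier work is that of Farber~\cite{Far91,Far92}, who related
Seifert and Blanchfield-Duval forms algebraically over fields and over $\Z$;
see also the summary in~\cite[\S\S5,6]{RRV00}. Building on
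Sato~\cite{Sat81}, he introduced the Seifert structure on a link module $M$
and, over a field, the minimal lattice in $M$. The reduced module covered by
$M$ is this minimal lattice, so for a field Theorem~\ref{equivalence} should
be regarded as a version of Farber's theory. Ara~\cite{Ara04} used minimal
lattices to obtain a quotient category description for modules over the free
algebra. Ranicki and Sheiham~\cite{RS06} refined the quotient description
over arbitrary rings and applied it to $K$-theory. Our
Lemma~\ref{linearize} is a special case of their construction from finite
subtrees, verified directly. For $\mu=1$ see Ranicki~\cite{Ran03}.

Minimal lattices are set aside in~\cite{She04}, partly on account of their
technicalities. The contribution here is a route on which these do not
arise. A reduced module is found simply by minimizing length. Its defining
property is visibly self-dual, so forms descend to it formally. The same
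property disposes of the Witt relations. Theorems~\ref{main}
and~\ref{equivalence} are proved without appeal to any of the works just
cited. We do not reprove the topological statement~(\ref{geometry}), or the
localization theorems of~\cite{She04} over arbitrary rings, and we use
neither.

Sections~\ref{s:BD} and~\ref{s:Seifert} introduce the two kinds of form.
Section~\ref{s:cover} defines $B$ and proves Theorem~\ref{equivalence}.
Section~\ref{s:invariants} proves Theorems~\ref{main} and~\ref{vague}.

\section{Blanchfield-Duval form}\label{s:BD}
\subsection{$F_\mu$-link modules}
Write $F=F_\mu$ and $\Lambda=A[F]$. All modules are left modules. For an
$A$-module $P$ and a subset $T\subset F$ put
\[
P[T]=\bigoplus_{g\in T}gP\ \subset\ P[F]=\Lambda\otimes_AP,
\]
and let $\epsilon:P[F]\to P$ be the sum of coefficients. For a
$\Lambda$-endomorphism $\sigma$ of $P[F]$ put
$\epsilon(\sigma)=\epsilon\sigma|_P$, so that
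$\epsilon\sigma=\epsilon(\sigma)\epsilon$.

\begin{definition}
Call $\sigma$ \emph{admissible} if $P$ is finitely generated and
$\epsilon(\sigma)$ is bijective. The category $\Bl(A)$ of
\emph{$F_\mu$-link modules} consists of the $\Lambda$-modules isomorphic to
cokernels of admissible maps, with all $\Lambda$-linear maps between them.
\end{definition}

Make $F$ the vertex set of a tree by joining $g$ to $z_ig$. For a subtree
$T\subset F$ put $T_i=\{g\in T\mid z_ig\in T\}$. Trees are acyclic, so the
augmented chain complex
\begin{equation}\label{tree}
0\to\bigoplus_{i=1}^\mu P[T_i]\xrightarrow{d}P[T]\xrightarrow{\epsilon}P\to0,
\qquad d(x_1,\dots,x_\mu)=\sum_i(1-z_i)x_i,
\end{equation}
is exact. This includes the case $T=F$.

\begin{lemma}\label{Sato}
Let $\sigma:P[F]\to P[F]$ be admissible, with cokernel $M$.
\begin{enumerate}
\item \textup{(Sato~\cite{Sat81})} Each element of $M$ has a unique
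expression $\sum_i(1-z_i)m_i$ with $m_i\in M$.
\item The map $\sigma$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
1.~An expression exists by~(\ref{tree}), since
$P[F]=\sigma(P)+\Ker\epsilon$. For uniqueness, suppose
$\sum(1-z_i)x_i=\sigma y$. Applying $\epsilon$ gives $\epsilon y=0$, so
$y=\sum(1-z_i)y_i$. As $d$ is injective, $x_i=\sigma y_i$ for every $i$.

2.~We show that $\Ker\sigma\cap P[T]=0$ for finite subtrees $T$, by
induction on $|T|$. Let $y$ lie in this intersection. The preceding argument,
with all $x_i=0$, gives $y=\sum(1-z_i)y_i$ with
$y_i\in\Ker\sigma\cap P[T_i]$. If $|T|=1$ then the $T_i$ are empty and $y=0$.
Otherwise choose a leaf $g$ of $T$. Having only one neighbour in $T$, it
cannot belong to both $T_i$ and $z_iT_i$. So for each $i$ one of $y_i$ and
$z_iy_i$ lies in $\Ker\sigma\cap P[T\setminus\{g\}]=0$. Hence $y=0$.
\end{proof}

\subsection{Hermitian forms and the Witt group}
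The dual $P^*=\Hom_A(P,A)$ of a finitely generated $A$-module is a left
module by $(a\xi)(p)=\xi(p)\overline a$. Duality is exact and preserves
length, and we identify $P^{**}=P$. Extend the involution to $\Lambda$ by
$\overline g=g^{-1}$, and identify $P^*[F]$ with $\Hom_\Lambda(P[F],\Lambda)$
by
\begin{equation}\label{pairing}
(g\xi)(hp)=h\,\xi(p)\,g^{-1}\qquad(g,h\in F).
\end{equation}
If $\sigma$ is admissible then so is $\sigma^*$, because
$\epsilon(\sigma^*)=\epsilon(\sigma)^*$. The dual of $M=\Coker\sigma$ is
\[
M^\wedge=\Ext^1_\Lambda(M,\Lambda)=\Coker\sigma^*,
\]
and $M^{\wedge\wedge}$ is identified with $M$ through $\sigma^{**}=\sigma$.
If $f:\Coker\sigma\to\Coker\tau$ is induced by $f_0$, where
$f_0\sigma=\tau f_1$, then $f^\wedge$ is induced by $f_1^*$.

A \emph{$\zeta$-form} (that is, a non-singular $\zeta$-hermitian form) in
$\Bl(A)$ is an isomorphism $\lambda:M\to M^\wedge$ with
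$\lambda^\wedge=\zeta\lambda$. These are the \emph{Blanchfield-Duval forms}.
For an inclusion $j:L\to M$ in the category put
$L^\perp=\Ker(j^\wedge\lambda)$. The form is \emph{metabolic} if $L=L^\perp$
for some $L$ such that $L$ and $M/L$ both belong to the category. The
\emph{Witt group} $W^\zeta(\Bl(A))$ is the Grothendieck group of isometry
classes of $\zeta$-forms under orthogonal sum, modulo the classes of
metabolic forms.

\section{Seifert forms}\label{s:Seifert}
\subsection{Seifert modules}
A \emph{Seifert module} is an $A$-module $V$ with a decomposition
$V=V_1\oplus\dots\oplus V_\mu$ and an $A$-linear map $s:V\to V$. Morphisms
and submodules must respect both the decomposition and $s$. The Seifert
modules which are finitely generated over $A$ form an abelian category
$\Sei(A)$. Each has finite length $\ell(V)$ as an $A$-module. The dual of
$V\in\Sei(A)$ is $V^*=\bigoplus V_i^*$ with the endomorphism $1-s^*$. Forms in
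$\Sei(A)$, called \emph{Seifert forms}, and the group $W^\zeta(\Sei(A))$ are
defined as above, using this duality.

\begin{definition}
A Seifert module is \emph{trivial} if $s=0$ or $s=1$ (``trivially primitive''
in~\cite{She04}). A module in $\Sei(A)$ is \emph{reduced} if all its trivial
submodules and trivial quotients are zero.
\end{definition}

Equivalently, every morphism between it and a trivial module, in either
direction, is zero. Direct sums and duals of reduced modules are therefore
reduced.

\subsection{Seifert structure on $F_\mu$-link modules}
Let $M\in\Bl(A)$. Following Farber, we use part~1 of Lemma~\ref{Sato} to make
$M$ a Seifert module, in general not finitely generated over $A$:
\begin{equation}\label{structure}
M_i=(1-z_i)M,\qquad s\bigl((1-z_i)m\bigr)=m.
\end{equation}
Every morphism in $\Bl(A)$ respects this structure.

\begin{lemma}\label{lattice}
Let $W$ be a Seifert submodule of $M\in\Bl(A)$ which generates $M$ over
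$\Lambda$. If $V$ is reduced then every Seifert morphism $f:V\to M$ has image
in $W$.
\end{lemma}
\begin{proof}
Let $X\subset M$ be a Seifert submodule and let $t=z_i^{\pm1}$. Then
$X+tX=X+(1-t)X$ and $(1-t)X\subset M_i$. By~(\ref{structure}),
\[
s\bigl((1-z_i)x\bigr)=x\qquad\text{and}\qquad
(1-s)\bigl((1-z_i^{-1})x\bigr)=x.
\]
Hence $X+tX$ is a Seifert submodule and $(X+tX)/X$ is trivial.

Let $t_1,t_2,\dots$ run cyclically through the $2\mu$ letters $z_i^{\pm1}$.
Put $X_0=W$ and $X_n=X_{n-1}+t_nX_{n-1}$. The union of the $X_n$ is a
$\Lambda$-submodule containing $W$, so it is $M$. Since $V$ is finitely
generated, $f(V)\subset X_n$ for some $n$. If $n>0$, the image of $V$ in
$X_n/X_{n-1}$ is a trivial quotient of $V$, so $f(V)\subset X_{n-1}$.
Repeating, we reach $f(V)\subset W$.
\end{proof}

\subsection{Reduction of Seifert forms}
A submodule $N$ of a Seifert form is \emph{isotropic} if $N\subset N^\perp$.

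\begin{lemma}\label{reduce}
Let $N$ be a maximal isotropic submodule of a $\zeta$-form $(V,\phi)$ in
$\Sei(A)$. Then $H=N^\perp/N$ is reduced, and $\phi$ induces a $\zeta$-form
$\psi$ on $H$ with $[H,\psi]=[V,\phi]$ in $W^\zeta(\Sei(A))$.
\end{lemma}
\begin{proof}
The assertion about $\psi$ is the usual sublagrangian reduction. Since
$V/N^\perp\cong N^*$ we have $\ell(N^\perp)=\ell(V)-\ell(N)$, and likewise for
any submodule. Thus $N^{\perp\perp}=N$, and $\psi$ is non-singular. The
submodule $\{(x,x+N)\mid x\in N^\perp\}$ of $(V,\phi)\oplus(H,-\psi)$ and the
diagonal of $(H,\psi)\oplus(H,-\psi)$ are isotropic and of half the total
length. So both sums are metabolic, and $[V,\phi]=[H,\psi]$.

Let $K\subset H$ be trivial. The restriction $K\to K^*$ of $\psi$ commutes
with $s$, which is $0$ on one of these modules and $1$ on the other. So $K$ is
isotropic, and $K=0$ by the maximality of $N$. A trivial quotient of $H$
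dualizes to a trivial submodule of $H^*\cong H$, and is also zero.
\end{proof}

\section{The covering construction}\label{s:cover}
\subsection{Definition}
For $V\in\Sei(A)$ let $z$ be the $\Lambda$-automorphism of $V[F]$ with
$z(gv)=gz_iv$ for $g\in F$ and $v\in V_i$.

\begin{definition}
The \emph{covering} of $V$ is $B(V)=\Coker\sigma_V$, where
$\sigma_V=1-s(1-z)$. Explicitly,
\begin{equation}\label{sigma}
\sigma_V(gv)=g\,(1-s)v+gz_i\,sv\qquad(g\in F,\ v\in V_i).
\end{equation}
\end{definition}

Since $\epsilon(\sigma_V)=1$, this defines an additive functor
$B:\Sei(A)\to\Bl(A)$. Each $\sigma_V$ is injective by Lemma~\ref{Sato}, so
\emph{$B$ is exact} by the snake lemma. For $N\subset V$ we regard $B(N)$ as a
submodule of $B(V)$. If $V$ is trivial then $\sigma_V$ is $1$ or $z$, and
$B(V)=0$.

The next map is the one defined in~\cite[\S5.1]{She04}, where the idea is
credited to Ranicki. We verify its properties by the familiar comparison of
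$1-ab$ with $1-ba$.

\begin{proposition}\label{duality}
The endomorphism $1-z^{-1}$ of $V^*[F]$ induces a natural isomorphism
$\Phi_V:B(V^*)\to B(V)^\wedge$, and $\Phi_V^\wedge=-\Phi_{V^*}$.
\end{proposition}
\begin{proof}
By~(\ref{pairing}) we have $z^*=z^{-1}$. With $a=1-s^*$ and $b=1-z$ it follows
that
\[
\sigma_{V^*}=1-ab,\qquad \sigma_V^*=1-(1-z^{-1})s^*=z^{-1}(1-ba).
\]
Now $b$ induces an isomorphism $\Coker(1-ab)\to\Coker(1-ba)$, with inverse
induced by $a$. So $1-z^{-1}=-z^{-1}b$ induces an isomorphism $\Phi_V$. It is
natural because Seifert morphisms commute with $z$. Finally
$(1-z^{-1})\sigma_{V^*}=\sigma_V^*(z-1)$, so $\Phi_V^\wedge$ is induced by
$(z-1)^*=-(1-z^{-1})$.
\end{proof}

For a morphism $\phi:V\to V^*$ write $\phi_B=\Phi_VB(\phi)$. For any
$f:W\to V$ in $\Sei(A)$, Proposition~\ref{duality} gives
\begin{equation}\label{identities}
\begin{gathered}
(\phi_B)^\wedge=-(\phi^*)_B,\qquad B(f)^\wedge\phi_B=\Phi_WB(f^*\phi),\\
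B(f)^\wedge\phi_BB(f)=(f^*\phi f)_B.
\end{gathered}
\end{equation}
By the first identity, a $\zeta$-form $(V,\phi)$ gives a $(-\zeta)$-form
$B(V,\phi)=(B(V),\phi_B)$. By the second identity and exactness,
\begin{equation}\label{perp}
B(N^\perp)=B(N)^\perp\qquad\text{for every submodule }N\subset V.
\end{equation}
So $B$ preserves metabolic forms, and it defines the homomorphism in
Theorem~\ref{main}.

\subsection{Reduced modules}
\begin{lemma}[{compare \cite[Theorem 3.15]{RS06}}]\label{linearize}
Every $M\in\Bl(A)$ is isomorphic to the covering of a reduced module.
\end{lemma}
\begin{proof}
Let $M=\Coker\sigma$ with $\sigma:P[F]\to P[F]$ admissible. Choose a finite
subtree $T$ containing $1$ such that $\sigma(P)\subset P[T]$. Put
\[
V=P[T]/\sigma(P),
\]
and write $[x]\in V$ for the class of $x$. Since $\epsilon$ maps $\sigma(P)$
bijectively to $P$, the map $d$ of~(\ref{tree}) induces an isomorphism
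$\bigoplus P[T_i]\to V$. We may therefore make $V$ a Seifert module by
\[
V_i=\{[x-z_ix]\mid x\in P[T_i]\},\qquad s[x-z_ix]=[x].
\]
Equation~(\ref{sigma}) gives $\sigma_V[x-z_ix]=z_i[x]-[z_ix]$. So a
$\Lambda$-map from $B(V)$ to a $\Lambda$-module $Y$ is the same as an $A$-map
$f:P[T]\to Y$ which kills $\sigma(P)$ and satisfies $f(z_ix)=z_if(x)$ for all
$i$ and all $x\in P[T_i]$. As $T$ is connected and contains $1$, the last
condition says that $f(gp)=gf(p)$ for $g\in T$ and $p\in P$. In other words,
$f$ extends, uniquely, to a $\Lambda$-map $P[F]\to Y$. Hence
$\Hom_\Lambda(B(V),Y)\cong\Hom_\Lambda(M,Y)$ naturally in $Y$, and
$B(V)\cong M$.

Among all $V\in\Sei(A)$ with $B(V)\cong M$, now choose one of least length.
Dividing by a trivial submodule, or passing to the kernel of a map onto a
trivial module, does not change the covering. So this $V$ is reduced.
\end{proof}

The following proof is a variant of the longest word argument
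in~\cite[Lemma 7.10]{Far92} and~\cite[\S5.5]{She04}.

\begin{lemma}\label{embed}
If $V$ is reduced, the natural map $\theta:V\subset V[F]\to B(V)$ is an
injective Seifert morphism.
\end{lemma}
\begin{proof}
For $v\in V_i$, equation~(\ref{sigma}) gives $\theta(v)=(1-z_i)\theta(sv)$.
By~(\ref{structure}) this says that $\theta(v)\in B(V)_i$ and
$s\theta(v)=\theta(sv)$.

Suppose $\sigma_V(x)\in V$ for some non-zero $x=\sum gv_{g,i}$, where
$v_{g,i}\in V_i$. In the Cayley tree with edges $\{g,gz_i\}$, mark the edges
for which $v_{g,i}\neq0$. They form a finite non-empty forest, which has at
least two leaves. So some vertex $h\neq1$ lies on exactly one marked edge
$\{g,gz_i\}$. The coefficient of $h$ in $\sigma_V(x)$ is zero, and
by~(\ref{sigma}) it equals $(1-s)v_{g,i}$ or $sv_{g,i}$. Thus $Av_{g,i}$ is a
non-zero trivial submodule of $V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equivalence}]
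Let $V$ and $W$ be reduced. By Lemma~\ref{embed} they are Seifert submodules
of $B(V)$ and $B(W)$, which they generate over $\Lambda$. Any morphism
$f:V\to W$ is the restriction of $B(f)$. Conversely, by Lemma~\ref{lattice}
any $\Lambda$-map $h:B(V)\to B(W)$ restricts to a morphism $f:V\to W$, and
$h=B(f)$ because the two agree on generators. So $B$ is full and faithful on
reduced modules. By Lemma~\ref{linearize} it is an equivalence.

Since $V^*$ is also reduced, $\phi\mapsto\phi_B$ is a bijection
\[
\Hom_{\Sei(A)}(V,V^*)\to\Hom_\Lambda(B(V),B(V)^\wedge)
\]
under which isomorphisms correspond to isomorphisms. By the first identity
in~(\ref{identities}), $\phi$ is a $\zeta$-form if and only if $\phi_B$ is a
$(-\zeta)$-form. By the third, a map $f$ between forms on reduced modules is
an isometry if and only if $B(f)$ is.
\end{proof}

The proof also shows that an inclusion $L\subset B(V)$ in $\Bl(A)$, with $V$
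reduced, restricts to an injection of reduced modules. Hence
\begin{equation}\label{sub}
L=B(N)\quad\text{for some reduced submodule }N\subset V.
\end{equation}

\section{Equivalence of Invariants}\label{s:invariants}
\subsection{Proof of Theorem~\ref{main}}
By Theorem~\ref{equivalence}, each $(-\zeta)$-form $(M,\lambda)$ in $\Bl(A)$
is isometric to $B(V,\phi)$ for a $\zeta$-form $(V,\phi)$ with $V$ reduced,
and $(V,\phi)$ is unique up to isometry. Put
\[
R(M,\lambda)=[V,\phi]\in W^\zeta(\Sei(A)).
\]
This is additive, since a direct sum of reduced modules is reduced.

Suppose $B(V,\phi)$ is metabolic, with $L=L^\perp$. Write $L=B(N)$ as
in~(\ref{sub}) and let $j:N\to V$ be the inclusion. Then $(j^*\phi j)_B=0$
by~(\ref{identities}). Since $N$ and $N^*$ are reduced, $j^*\phi j=0$; that
is, $N$ is isotropic. Enlarge $N$ to a maximal isotropic submodule $K$, so
that
\[
N\subset K\subset K^\perp\subset N^\perp.
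\]
By~(\ref{perp}) the two ends of this chain have the same covering $L$. Hence
$B(K^\perp/K)=0$. But $K^\perp/K$ is reduced by Lemma~\ref{reduce}, so it
embeds in its covering. Thus $K=K^\perp$ and $(V,\phi)$ is metabolic.

It follows that $R$ defines a homomorphism
$W^{-\zeta}(\Bl(A))\to W^\zeta(\Sei(A))$. By construction $BR$ is the
identity, and $RB$ fixes the class of every form on a reduced module. These
classes generate $W^\zeta(\Sei(A))$ by Lemma~\ref{reduce}. So $R$ is inverse
to $B$.\qed

\subsection{Proof of Theorem~\ref{vague}}
We now take $A=\Q$. The definition of the invariants rests on two classical
results, neither of which has been used so far.

The first is devissage with Morita equivalence (\cite{QSS79}; see also
\cite[Theorems 4.7 and 5.3]{She03}). Let $\mathcal C$ be a $\Q$-linear abelian
category with duality whose objects have finite length. Then
$W^\zeta(\mathcal C)=\bigoplus_SW^\zeta(\mathcal C|_S)$. Here $S$ runs over the
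isomorphism classes of simple objects which admit a $\zeta$-form, and
$\mathcal C|_S$ consists of the finite direct sums of copies of $S$. Write
$p_S$ for the projections. A $\zeta$-form $b$ on $S$ gives the division ring
$\End S$ the involution $f\mapsto b^{-1}f^*b$, and gives an isomorphism
\[
\Theta_{S,b}:W^\zeta(\mathcal C|_S)\to W^1(\End S).
\]
It sends $(N,\phi)$ to the form $(u,v)\mapsto\zeta b^{-1}v^*\phi u$ on
$\Hom(S,N)$.

The second concerns a finite-dimensional division $\Q$-algebra $E$ with
involution. A class in $W^1(E)$ is zero if and only if its dimension modulo
$2$, signatures, discriminant, Hasse-Witt invariant and Lewis
$\theta$-invariant are trivial wherever they are defined
(see~\cite[Chapter 10]{Sch85} and~\cite[Chapter 11]{She03}).

The \emph{invariants} of $\alpha\in W^\zeta(\mathcal C)$ are these invariants
of the classes $\Theta_{S,b}\,p_S(\alpha)$. One takes $\mathcal C=\Sei(\Q)$
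in~\cite{She03} and $\mathcal C=\Bl(\Q)$ in~\cite{She04}.

\begin{theorem}\label{precise}
\begin{enumerate}
\item The category $\Bl(\Q)$ is abelian. Its objects have finite length and
finite-dimensional endomorphism rings. So the invariants of a class in
$W^\pm(\Bl(\Q))$ are defined, and they are all trivial if and only if the
class is zero.
\item Up to isomorphism, $B$ is a bijection from the simple objects of
$\Sei(\Q)$ which admit a $\zeta$-form to the simple objects of $\Bl(\Q)$ which
admit a $(-\zeta)$-form.
\item Let $b$ be a $\zeta$-form on a simple module $S\in\Sei(\Q)$. Then
$B:\End S\to\End B(S)$ is an isomorphism which respects the involutions
defined by $b$ and $-b_B$. For every $\alpha\in W^\zeta(\Sei(\Q))$ it carries
\[
\Theta_{S,b}\,p_S(\alpha)\quad\text{to}\quad
\Theta_{B(S),-b_B}\,p_{B(S)}(B\alpha).
\]
In particular it identifies the invariants of $\alpha$ with those of
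$B\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
1.~Every morphism in $\Bl(\Q)$ is isomorphic to some $B(f)$. By exactness its
kernel and cokernel are $B(\Ker f)$ and $B(\Coker f)$, so $\Bl(\Q)$ is abelian.
Let $V$ be reduced. By~(\ref{sub}) and induction, a strict chain of subobjects
of $B(V)$ has at most $\ell(V)$ steps. Moreover $\End B(V)\cong\End V$ is
finite-dimensional. The two classical results now apply.

2.~A simple Seifert module is either trivial or reduced, and in the first case
it is not isomorphic to its dual. If $S$ is simple and reduced then $B(S)$ is
simple by~(\ref{sub}). Conversely, let $V$ be reduced with $B(V)$ simple. A
simple submodule $S\subset V$ is not trivial, so it is reduced. Then
$B(S)\neq0$, whence $B(S)=B(V)$ and $S=V$. The forms correspond by
Theorem~\ref{equivalence}.

3.~The functor $B$ maps $\Sei(\Q)|_S$ to $\Bl(\Q)|_{B(S)}$, so by part~2 it
commutes with the projections. Let $(N,\phi)$ be a $\zeta$-form in
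$\Sei(\Q)|_S$. Since $S$ and $N$ are reduced, $B$ is bijective on $\End S$ and
on $\Hom(S,N)$. For $u,v\in\Hom(S,N)$, (\ref{identities}) gives
\[
B(\zeta b^{-1}v^*\phi u)=(-\zeta)(-b_B)^{-1}B(v)^\wedge\phi_BB(u).
\]
The case $(N,\phi)=(S,b)$, $u=1$ says that $B$ respects the involutions. The
general case identifies the two hermitian forms.
\end{proof}

Over $\Z$ the maps $\sigma_V$ and $\Phi_V$ are given by the same formulae as
over $\Q$, so the covering construction commutes with $\Q\otimes_\Z-$. Part~3
therefore also identifies the invariants of an integral Seifert form with
those of its covering. This completes the proof of Theorem~\ref{vague}.

\end{document}
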